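\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Pointwise convergence of equidistant interpolation with applications to Bernstein polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, up to a set of capacity zero, the points of an interval at which the equidistant Lagrange interpolants of an arbitrary Riemann integrable function converge, and finds the exact exponential rate of divergence elsewhere. In particular, the divergence that Bernstein discovered for $|x|$ occurs almost everywhere for every function which is not analytic at the midpoint. The results also yield a converse to Kantorovich's theorem on Bernstein polynomials of entire functions.
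\end{abstract}

\section{Equidistant interpolation}
{\renewcommand{\thefootnote}{}\footnotetext{2020 \textit{Mathematics Subject Classification} 41A05, 41A27, 30E10, 31A15.}}

Let $f:[0,1]\to\mathbb C$ be Riemann integrable, and let $L_n$ be the polynomial of degree at most $n$ that agrees with $f$ at the nodes $k/n$ $(0\le k\le n)$. It has been known since the work of Runge \cite{Ru} that, when $f$ is analytic, the behaviour of $(L_n)$ is governed by the potential
\[
U(z)=\int_0^1\log|z-t|\,dt\qquad(z\in\mathbb C)
\]
and the \textit{Runge regions} $\Omega_\rho=\{U<\rho\}$. The least value of $U$ is $\rho_0=U(1/2)=-\log(2e)$. As $\rho$ increases from $\rho_0$, the regions $\Omega_\rho$ grow out of the point $1/2$, and they reach the ends of the interval when $\rho=-1$. Li and Saff \cite{LS} showed that analyticity at $1/2$ alone is enough to make $(L_n)$ converge near that point.

In the opposite direction, Bernstein \cite{B18} proved in 1918 that, for $f(x)=|x-1/2|$, the sequence $(L_n(x))$ diverges at every point of $[0,1]$ other than $0$, $1/2$ and $1$. Byrne, Mills and Smith \cite{BMS} showed that, at these points of divergence,
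\begin{equation}
\limsup_{n\to\infty}|L_n(x)|^{1/n}=2x^x(1-x)^{1-x}. \label{rate}
\end{equation}
Further results for this function, and for the powers $|x-1/2|^\lambda$, may be found in \cite{LM}, \cite{Re} and \cite{Ga}. These results depend on explicit formulae for the error. The usual explanation of why convergence requires analyticity on a Runge region (see Chapter 13 of \cite{Tr}) relies instead on Hermite's contour integral, and so presupposes that $f$ is analytic. Neither approach decides where $(L_n)$ converges for a general continuous function, or even whether it can converge on a set of positive measure when $f$ is nowhere analytic. We answer these questions below.

\bigskip

\noindent\textbf{Definition }We say that $f$ is \textit{analytic on} an open set $W\subset\mathbb C$ if some holomorphic function $F$ on $W$ agrees with $f$ at all rational points of $W\cap[0,1]$. It is \textit{analytic at} a point if it is analytic on a disc centred there. We put
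\[
\rho(f)=\sup\{\rho\ge\rho_0: f\text{ is analytic on }\Omega_\rho\}\in[\rho_0,\infty].
\]

Rational points appear here because $L_n$ depends on no other values of $f$. For continuous $f$ the terminology has its usual meaning. By the identity theorem, $f$ is analytic on $\Omega_{\rho(f)}$. This set is empty precisely when $f$ is not analytic at $1/2$. We recall that polar sets, that is, sets of zero logarithmic capacity, have Hausdorff dimension $0$.

\begin{theorem}\label{one}
Let $f$ be Riemann integrable on $[0,1]$, let $\rho=\rho(f)$, and let $F$ be the associated holomorphic function on $\Omega_\rho$.

(a) The sequence $(L_n)$ converges to $F$ locally uniformly on $\Omega_\rho$.

(b) For all $z$ in $\{U>\rho\}$, apart from a polar set,
\[
\limsup_{n\to\infty}|L_n(z)|^{1/n}=e^{U(z)-\rho}.
\]
\end{theorem}

Thus $\Omega_{\rho(f)}$ plays the part that the disc of convergence plays for a Taylor series. Part (a) is essentially known (see \cite{Ru}, \cite{LS}) and is included for completeness. The main assertion is (b).

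\begin{remark}
(a) Some exceptional set must be allowed, because $L_n=f$ at $0$ and $1$ for every $n$. We do not determine which polar sets can occur.\newline
(b) There is no such result for subsequences. The continuous functions satisfying $\liminf_n\max_{[0,1]}|L_n-f|=0$ form a $G_\delta$ subset of $C[0,1]$ that contains the polynomials. By Baire's theorem, some of them are nowhere differentiable.
\end{remark}

Theorem \ref{one} rests on the following test for analyticity, which involves the polynomials
\[
P_n(\zeta)=\sum_{k=0}^n\binom nk f\Bigl(\frac kn\Bigr)(-\zeta)^k .
\]
Clearly $|P_n(\zeta)|\le(1+|\zeta|)^n\sup|f|$.

\begin{theorem}\label{two}
Let $f$ be Riemann integrable on $[0,1]$, let $0<x_0<1$ and $\zeta_0=x_0/(1-x_0)$. Then $f$ is analytic at $x_0$ if and only if there is a disc $\Delta$ centred at $\zeta_0$ such that
\begin{equation}
\limsup_{n\to\infty}\ \sup_\Delta|P_n|^{1/n}<1+\zeta_0. \label{test}
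\end{equation}
\end{theorem}

Condition (\ref{test}) says that, near $x_0$, the samples $f(k/n)$ have exponentially small Fourier components at frequencies close to $\pi n$. The difficulty is that each such component is a sum of infinitely many Fourier components of $f$, and these may cancel. Indeed, there is a nonzero even continuous function of period $1$ whose Riemann sums over the grids $n^{-1}\mathbb Z$ all vanish (see \cite{Be}, \cite{BC}). We will exclude such cancellation by an arithmetic argument that uses many grids at once. First we present some applications.

\section{Applications to Lagrange and Bernstein polynomials}

We continue to assume that $f$ is Riemann integrable. The first corollary provides the converse of the theorem of Li and Saff for this class. It also shows that the rate (\ref{rate}) does not depend on the nature of the singularity.

\begin{corollary}\label{C1}
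The following are equivalent:

(i) $f$ is analytic at $1/2$;

(ii) $(L_n)$ converges uniformly on a neighbourhood of $1/2$;

(iii) $(L_n(z))$ is bounded for each $z$ in some nonpolar subset of $\mathbb C$.

\noindent If these conditions fail, then (\ref{rate}) holds for all $x\in(0,1)$ outside a polar set.
\end{corollary}

\begin{corollary}\label{C2}
Let $f$ be continuous. Then there exists $\ell\in[0,1/2]$ such that $L_n(x)\to f(x)$ when $|x-1/2|<\ell$, while $(L_n(x))$ is unbounded at all other points of $[0,1]$ outside a polar set. Further, $(L_n)$ converges almost everywhere on $[0,1]$ if and only if $f$ is analytic on $\Omega_{-1}$.
\end{corollary}

Next we consider the Bernstein polynomials
\[
B_n(z)=\sum_{k=0}^n\binom nk f\Bigl(\frac kn\Bigr)z^k(1-z)^{n-k}.
\]
Kantorovich \cite{Ka} proved that, if $f$ is analytic on the interior of an ellipse with foci $0$ and $1$, then $(B_n)$ converges there. In particular, $(B_n)$ converges throughout $\mathbb C$ when $f$ is entire. Finer sufficient conditions are due to Bernstein \cite{B36}; see also Chapter 4 of \cite{Lo}. The next two results show that analyticity is also necessary.

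\begin{corollary}\label{C3}
If $(B_n(t))$ is bounded for each $t$ in an open interval $J\subset\mathbb R\setminus[0,1]$, then $f$ is analytic at $t/(2t-1)$ for every $t\in J$.
\end{corollary}

\begin{corollary}\label{C4}
If $(B_n(t))$ is bounded for each sufficiently large real number $t$, then $f$ is analytic on $\mathbb C$. Hence the Bernstein polynomials of a continuous function converge at every point of $\mathbb R$ if and only if it is the restriction of an entire function.
\end{corollary}

\section{Proof of Theorem \ref{one}}

In this section we deduce Theorem \ref{one} from Theorem \ref{two}, which will be proved in Section \ref{S4}. From now on we assume, as we may, that $|f|\le1$. The letters $c$ and $C$ denote positive constants that may change from line to line.

Let $(p_n)$ be a sequence of entire functions such that $(|p_n|^{1/n})$ is locally uniformly bounded. By its \textit{exponent} we mean the upper semicontinuous regularization of $\limsup_n n^{-1}\log|p_n|$. We need the following standard facts.

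\begin{theorem}\label{tool}
Let $u$ be the exponent of $(p_n)$.

(i) The function $u$ is subharmonic on $\mathbb C$ or identically $-\infty$, and it equals $\limsup_n n^{-1}\log|p_n|$ outside a polar set.

(ii) If $u<\phi$ on a compact set $K$, where $\phi:K\to\mathbb R$ is continuous, then $|p_n|\le e^{n\phi}$ on $K$ for all large $n$.

(iii) If $\limsup_n n^{-1}\log|p_n|\le a$ on an open interval, where $a\in\mathbb R$, then $u\le a$ on the closure of that interval.
\end{theorem}

Parts (i) and (ii) are the Brelot--Cartan theorem and Hartogs' lemma (see Section 5.7 of \cite{AG}). Part (iii) follows from (i), because an interval from which a polar set has been removed is non-thin at each point of its closure (see Chapter 7 of \cite{AG}).

The function $U(x+iy)$ is continuous, and is strictly increasing in both $|y|$ and $|x-1/2|$. In particular, its sublevel sets are star-shaped about $1/2$. On $(0,1)$ we have
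\[
U(x)=x\log x+(1-x)\log(1-x)-1,\qquad U'(x)=\log\frac x{1-x},\qquad U''(x)\ge4.
\]
Since $\partial U/\partial y$ is the angle subtended by $[0,1]$ at $x+iy$ when $y>0$,
\begin{equation}
U(x+iy)\ge U(x)+|y|/2\qquad(0\le x\le1,\ |y|\le1). \label{vert}
\end{equation}
The set $\{U\le-1\}$ lies in the rectangle where (\ref{vert}) holds.

We write $Y=\mathbb Q\cap[0,1]$ and define
\[
\omega_n(z)=\prod_{k=0}^n\Bigl(z-\frac kn\Bigr),\qquad [g]_n=\sum_{k=0}^n\frac{g(k/n)}{\omega_n'(k/n)} .
\]
Since $\omega_n'(k/n)=(-1)^{n-k}k!(n-k)!/n^n$, we have
\begin{equation}
\bigl[t\mapsto f(t)e^{n\tau t}\bigr]_n=(-1)^n\frac{n^n}{n!}P_n(e^\tau)\qquad(\tau\in\mathbb C). \label{id}
\end{equation}

\begin{lemma}\label{L1}
Let $d_n(z)$ be the distance from $z$ to the nearest node. Then
\[
\log\frac{|\omega_n(z)|}{d_n(z)}=nU(z)+O(\log n)\qquad(n\ge2),
\]
uniformly on bounded sets. At a node the quotient is read as $|\omega_n'(z)|$.
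\end{lemma}

\begin{proof}
Let $l(t)=\log\max\{|z-t|,1/(2n)\}$. The left-hand side is the sum of $l(k/n)$ over all nodes except the nearest one. The supremum of $|l|$ and the total variation of $l$ on $[0,1]$ are $O(\log n)$, so this sum equals $n\int_0^1l+O(\log n)$. Finally, $\int_0^1l=U(z)+O(1/n)$.
\end{proof}

\begin{lemma}\label{L2}
Let $K$ be a compact subset of a bounded open set $W$, either of which may be empty. There exist a compact set $K'\subset W$ and a constant $C$ such that
\[
|[g]_n|\le n^C\sup_{(K'\cup Y)\setminus K}|g|e^{-nU}\qquad(n\ge2)
\]
for every function $g$ on $W\cup Y$ that is holomorphic on $W$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function with compact support $K'\subset W$, such that $0\le\chi\le1$ and $\chi=1$ near $K$. The required bound for $[(1-\chi)g]_n$ follows at once from Lemma \ref{L1}. The Cauchy--Pompeiu formula and the partial fraction expansion of $1/\omega_n$ give
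\[
[\chi g]_n=-\frac1\pi\iint_{K'\setminus K}\frac{g\,\overline\partial\chi}{\omega_n}\,dx\,dy .
\]
We now apply Lemma \ref{L1} again, noting that $\iint_{K'}d_n^{-1}\,dx\,dy=O(n)$.
\end{proof}

\bigskip

The use of the exponent of $(L_{n+1}-L_n)$ below goes back to the theory of overconvergence (cf. \cite{Wa}). At real boundary points of $\Omega_\rho$ we need a linear boundary estimate for an exponent. Estimates of this type are used for Dirichlet series in \cite{GM}, and the way we apply ours follows the proof of Kashiwara's watermelon theorem in \cite{Sj}.

\bigskip

\begin{proof}[Proof of Theorem \ref{one}]
We extend $F$ to $\Omega_\rho\cup Y$ by setting $F=f$ on $Y$. Lagrange's formula gives
\[
F(z)-L_n(z)=\omega_n(z)\Bigl[t\mapsto\frac{F(z)-F(t)}{z-t}\Bigr]_n\qquad(z\in\Omega_\rho).
\]
Let $\sigma<\sigma'<\rho$. Lemmas \ref{L1} and \ref{L2}, with $W=\Omega_{\sigma'}$ and $K=\{U\le\sigma\}$, show that
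\begin{equation}
|F-L_n|\le n^Ce^{n(U-\sigma)}\qquad(n\ge2) \label{in}
\end{equation}
on any given compact subset of $\Omega_\sigma$. This proves (a).

To prove (b) we may assume that $\rho<\infty$. Let $u$ be the exponent of $(L_n)$, which exists because $|L_n|\le n^Ce^{n(U-\rho_0)}$ on bounded sets, by Lemma \ref{L1}. The open set $D=\{U>\rho\}\setminus[0,1]$ is connected, since its complement is compact and star-shaped. If $z\in D$, then $L_n(z)=\omega_n(z)[t\mapsto F(t)/(z-t)]_n$. Applying the two lemmas as before, and letting $\sigma\to\rho$, we obtain $u\le U-\rho$ on $D$.

Since $U$ is harmonic on $D$, the maximum principle leaves two possibilities. One is that $u=U-\rho$ on $D$. Then these two subharmonic functions agree almost everywhere, and so everywhere, on $\{U>\rho\}$, and (b) follows from Theorem \ref{tool}(i). The other is that
\begin{equation}
u<U-\rho\quad\text{on }D. \label{less}
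\end{equation}
We will show that (\ref{less}) makes $f$ analytic on a neighbourhood of $\{U\le\rho\}$. Any such neighbourhood contains $\Omega_\sigma$ for some $\sigma>\rho$, so this will contradict the definition of $\rho$.

Let $v$ be the exponent of $(L_{n+1}-L_n)$. Then $v\le U-\rho$ on $\Omega_\rho$ by (\ref{in}), and $v\le u<U-\rho$ on $D$. Thus $v\le U-\rho$ almost everywhere, and hence everywhere, on $\mathbb C$. By the maximum principle,
\begin{equation}
v<U-\rho\quad\text{on }\mathbb C\setminus[0,1]. \label{v}
\end{equation}
The open set $W_1=\{v<0\}$ therefore contains $\Omega_\rho$ and all points of $\{U=\rho\}$ outside $[0,1]$. By Theorem \ref{tool}(ii), $(L_n)$ converges locally uniformly on $W_1$. If $x\in Y$, then $L_n(x)=f(x)$ for infinitely many $n$. Hence $f$ is analytic on $W_1$.

\medskip

\noindent\textit{Case 1: $\rho>-1$.} Here $\{U\le\rho\}\subset W_1$, and nothing more is needed.

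\medskip

\noindent\textit{Case 2: $\rho=-1$.} We must show that $0,1\in W_1$. Let $G$ be the Green function of the complement of $[0,1]$ with pole at $\infty$. By (\ref{v}), $v-U-1\le-c$ on the ellipse $\{G=1\}$. Thus $v\le U+1-cG$ on $\{G\le1\}$, by the maximum principle. As $\varepsilon\to0+$ we have, uniformly for $|\theta|\le\pi$,
\begin{align*}
U(1+\varepsilon e^{i\theta})+1&=\varepsilon\log(1/\varepsilon)\cos\theta+O(\varepsilon),\\
G(1+\varepsilon e^{i\theta})&=2\sqrt\varepsilon\cos(\theta/2)+O(\varepsilon^{3/2}).
\end{align*}
By considering separately the ranges $|\theta|\le2\pi/3$ and $|\theta|\ge2\pi/3$, we see that $v<0$ on a small circle centred at $1$. Hence $v(1)<0$, and similarly $v(0)<0$.

\medskip

\noindent\textit{Case 3: $\rho_0\le\rho<-1$.} We choose $r\in[1/2,1)$ such that $U(r)=\rho$, and put $\tau_0=U'(r)\ge0$. Let $\phi$ be the exponent of the sequence of functions $\tau\mapsto P_n(e^\tau)$, and let
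\[
\psi(\tau)=\phi(\tau)+1+\rho-r\Re\tau .
\]
Our aim is to prove that
\begin{equation}
\psi(\tau_0)<0. \label{aim}
\end{equation}

By the residue theorem, the left-hand side of (\ref{id}) equals
\[
\frac1{2\pi i}\int_{|z|=2}\frac{L_n(z)}{\omega_n(z)}e^{n\tau z}\,dz .
\]
It follows from (\ref{less}), Theorem \ref{tool}(ii) and Lemma \ref{L1} that $|L_n/\omega_n|\le e^{-n(\rho+c)}$ on this circle for large $n$. Since $(n^n/n!)^{1/n}\to e$, we obtain $\phi(\tau)+1\le-\rho-c+2|\tau|$, whence $\psi(0)<0$. This is (\ref{aim}) when $r=1/2$.

Now let $r>1/2$. We apply Lemma \ref{L2} to (\ref{id}), with $W=\Omega_\rho$ and $K=\{U\le\sigma\}$, and let $\sigma\uparrow\rho$. This yields
\[
\psi(\tau)\le\max\bigl\{\Re(\tau(z-r))-U(z)+\rho:\ z\in\{U=\rho\}\cup([0,1]\setminus\Omega_\rho)\bigr\}.
\]
Suppose that $\tau$ lies in the sector $\Sigma=\{\Re\tau>2\tau_0|\Im\tau|\}$. If $z=x+iy$ and $U(z)=\rho$, then (\ref{vert}) and the convexity of $U$ on $[0,1]$ give
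\[
|y|\le2(\rho-U(x))\le2\tau_0(r-x),
\]
so $\Re(\tau(z-r))\le0$. The expression being maximized is also nonpositive when $z\in[0,1-r]$. When $z\in[r,1]$, it is at most $(\Re\tau-\tau_0)(z-r)-2(z-r)^2$. Hence
\begin{equation}
\psi(\tau)\le\tfrac18\bigl(\max\{\Re\tau-\tau_0,0\}\bigr)^2\qquad(\tau\in\Sigma). \label{quad}
\end{equation}

In particular, $\psi\le0$ on the triangle $\Sigma\cap\{\Re\tau<\tau_0\}$. By upper semicontinuity $\psi<0$ near the vertex $0$, and so $\psi<0$ throughout the triangle. Consider a half-disc $\{|\tau-\tau_0|<\varepsilon_0,\ \Re\tau<\tau_0\}$ with closure in $\Sigma$. On it, $\psi$ is at most a negative multiple of the harmonic measure of the middle third of the bounding semicircle. That harmonic measure vanishes on the diameter and has positive inward normal derivative at $\tau_0$. Thus
\[
\psi(\tau)\le-c(\tau_0-\Re\tau)
\]
when $\tau$ is near $\tau_0$ and $\Re\tau<\tau_0$. Combining this with (\ref{quad}), we see that the mean of $\psi$ over a small circle of centre $\tau_0$ and radius $\varepsilon$ is at most $-c\varepsilon/\pi+\varepsilon^2/8$. This proves (\ref{aim}).

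Since $e^{\tau_0}=r/(1-r)$ and $r\tau_0-\rho-1=\log(1+e^{\tau_0})$, it follows from (\ref{aim}) and Theorem \ref{tool}(ii) that (\ref{test}) holds with $x_0=r$. By Theorem \ref{two}, $f$ is analytic on a disc $\Delta_+$ centred at $r$. By symmetry it is analytic on a disc $\Delta_-$ centred at $1-r$. If $r=1/2$, we have reached the desired contradiction.

Otherwise, by compactness, we can choose a small $\varepsilon>0$, and then $\sigma>\rho$, so that the parts of $\Omega_\sigma$ where
\[
\Re z<1-r+2\varepsilon,\qquad 1-r+\varepsilon<\Re z<r-\varepsilon,\qquad \Re z>r-2\varepsilon
\]
lie in $\Delta_-$, $W_1$ and $\Delta_+$, respectively. Each of the two overlaps is connected and contains a subinterval of $[0,1]$, so the corresponding holomorphic functions agree there. Thus $f$ is analytic on $\Omega_\sigma$, and this contradiction completes the proof.
\end{proof}

\section{Proof of Theorem \ref{two}}\label{S4}

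For a function $g$ on $\mathbb R$ we write
\[
\widehat g(\lambda)=\int g(x)e^{-i\lambda x}dx,\qquad T_n(g,\xi)=\sum_{k\in\mathbb Z}g(k/n)e^{-ik\xi}.
\]
If $g$ is a Schwartz function, or a compactly supported $C^2$ function, then Poisson's formula reads
\begin{equation}
T_n(g,\xi)=n\sum_{l\in\mathbb Z}\widehat g(n\xi+2\pi nl). \label{poi}
\end{equation}
The \textit{spectrum} of a function is the support of its Fourier transform, and $\|\cdot\|$ is the supremum norm on $\mathbb R$. We denote by $X_N$ the set of all rational numbers with denominator at most $N$.

The main step is the following result, which produces smoothness where none is assumed. Its proof uses an average over a set of integers that is almost invariant under multiplication. The same device appears in the reduction of the Erd\H{o}s discrepancy problem to multiplicative functions (see \cite{Ta}).

\begin{proposition}\label{P}
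Let $0<\delta\le1/6$ and let $s\ge2$ be an integer. There exists $q_0\in\mathbb N$, depending only on $\delta$ and $s$, with the following property. If $g:\mathbb R\to\mathbb C$ is Riemann integrable with compact support, and
\begin{gather}
\sup_{|\xi-\pi|\le\delta}|T_n(g,\xi)|=O(n^{-s}), \label{h1}\\
|g(x)|\le C\operatorname{dist}(x,X_{q_0})^s\qquad(x\in\mathbb R) \label{h2}
\end{gather}
for some $C$, then $g$ agrees on $\mathbb Q$ with a function in $C^{s-1}(\mathbb R)$.
\end{proposition}

\begin{proof}[Proof of Proposition]
The notation $\lesssim$ is reserved for inequalities whose constants depend only on $\delta$. Constants implied by $O(\cdot)$ may also depend on $g$, $s$ and the parameter $\eta$ below.

\medskip

\noindent\textit{Step 1: choice of constants.} We fix even Schwartz functions $\kappa$ and $w$ such that
\begin{gather*}
\widehat\kappa=1\text{ on }[-\delta/2,\delta/2],\qquad\operatorname{supp}\widehat\kappa\subset[-\delta,\delta],\\
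w(0)=\widehat w(0)=1,\qquad\operatorname{supp}\widehat w\subset[-\delta/2,\delta/2].
\end{gather*}
By (\ref{poi}), $\sum_{j\in\mathbb Z}w(j)=1$, and so
\begin{equation}
\sum_{j\ge1}w(j)=0. \label{w}
\end{equation}
For real $\nu>0$ let $V_\nu$ denote convolution with $\nu\kappa(\nu\,\cdot)$. Then $V_\nu V_{\nu'}=V_{\nu'}$ when $\nu'\le\nu/2$. We define the even integrable function
\[
\beta(t)=4\sum_{j\ne0}\frac{(-1)^jw(j)}{|j|}\,\mathbf 1_{[1/4,1/2]}(t/j),
\]
and choose an integer $b\ge5$ such that
\begin{equation}
\|\beta-V_\nu\beta\|_{L^1}\le1/2\qquad(\nu\ge b/4). \label{b}
\end{equation}
All these choices depend only on $\delta$.

Let $\eta\in(0,1)$; its value will be fixed in Step 5 in terms of $\delta$ and $s$. We choose an integer $R\ge2$ such that $\sum_{|j|>R}|w(j)|\le\eta$. Let $M$ be a power of $R!$ and let $\mathcal D$ be the set of positive divisors of $M$. We take the power so large that all but at most $\eta|\mathcal D|$ members of $\mathcal D$ are divisible by $R!$. Finally, we put
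\[
\Lambda=\lceil R/\eta\rceil,\qquad\varepsilon=\frac\eta{M\Lambda},\qquad\theta=\frac\varepsilon{4bR},\qquad q_0=\lceil\theta^{-2}\rceil .
\]
None of these numbers depends on $g$.

\medskip

\noindent\textit{Step 2: consequences of (\ref{h1}).} We have the identity
\[
\frac1nT_n\Bigl(g,\frac\lambda n\Bigr)-\frac1{2n}T_{2n}\Bigl(g,\frac\lambda{2n}\Bigr)=\frac1{2n}T_{2n}\Bigl(g,\pi+\frac\lambda{2n}\Bigr).
\]
We sum it over $n,2n,4n,\dots$, and use (\ref{h1}) and the convergence of Riemann sums, to obtain
\begin{equation}
T_n(g,\xi)=n\widehat g(n\xi)+O(n^{-s})\qquad(|\xi|\le\delta). \label{rs}
\end{equation}
Let $g_n=g-V_ng$. By (\ref{poi}), applied to $V_ng$, and (\ref{rs}), we have $T_n(g_n,\xi)=O(n^{-s})$ when $|\xi|\le\delta/2$. Similarly, $T_n(g_l,\xi)=T_n(g,\xi)=O(n^{-s})$ when $l\le n$ and $|\xi-\pi|\le\delta$. Expressing $w(j)$ by Fourier inversion, we deduce that, uniformly for $x\in n^{-1}\mathbb Z$,
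\begin{align}
\sum_jw(j)\,g_n(x+j/n)&=O(n^{-s}), \label{A}\\
\sum_j(-1)^jw(j)\,g_l(x+j/n)&=O(n^{-s})\qquad(l\le n). \label{B}
\end{align}
In the same way, (\ref{rs}) shows that
\begin{equation}
\|V_ng-S_ng\|=O(n^{-s}),\quad\text{where}\quad S_ng(y)=\sum_k\kappa(ny-k)g(k/n). \label{C}
\end{equation}

We will estimate the finite, nonincreasing quantity
\[
A(N)=\sup_{n\ge N}\ \sup_{X_n}|g_n|\qquad(N\in\mathbb N).
\]
First we show that it controls the differences of the functions $V_ng$ on the whole line:
\begin{equation}
\|V_{n'}g-V_ng\|\lesssim\Bigl(\frac{n'}n-1\Bigr)A(N)\qquad(2N\le n\le n'\le2n). \label{D}
\end{equation}
Let $l=\lfloor n/2\rfloor$. The function $\Psi=V_{4n}g-V_lg=g_l-g_{4n}$ satisfies $|\Psi|\le2A(N)$ on $l^{-1}\mathbb Z$, and its spectrum lies in $[-2l,2l]$. If $\kappa_1$ is a Schwartz function whose Fourier transform equals $1$ on $[-2,2]$ and vanishes outside $[-3,3]$, then $\Psi(y)=\sum_k\kappa_1(ly-k)\Psi(k/l)$ by Poisson's formula. Hence $\|\Psi\|\lesssim A(N)$. Now $(V_{n'}-V_n)g=(V_{n'}-V_n)\Psi$, and the kernel of $V_{n'}-V_n$ has $L^1$ norm $\lesssim n'/n-1$. This proves (\ref{D}).

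Bernstein's inequality states that a bounded function $\Phi$ with spectrum in $[-\nu,\nu]$ satisfies $\|\Phi'\|\le\nu\|\Phi\|$. Thus (\ref{D}) and a dyadic decomposition yield
\begin{equation}
\|(V_ng-V_{2N}g)'\|\lesssim nA(N)\qquad(n\ge2N). \label{E}
\end{equation}

Now let $m$ be a large integer, and put
\[
N=\lfloor m/b\rfloor,\qquad A=A(N),\qquad h=g_{2N}.
\]
Then $bN\le m\le2bN$. Since $h=g_m+(V_mg-V_{2N}g)$, we see from (\ref{D}) that $|h|\lesssim A$ on $X_m$. We call a quantity \textit{small} if its modulus is at most $C_\delta\eta A+O(N^{-s})$, uniformly in the variables on which it depends, where $C_\delta$ depends only on $\delta$. Our goal is to show that $g_m$ is small on $X_m$.

\medskip

\noindent\textit{Step 3: if $x,x'\in X_m$ and $|x-x'|\le2\varepsilon/m$, then $h(x)-h(x')$ is small.} We choose integers $n,n'\in[\Lambda m,(\Lambda+1)m]$ such that $nx$ and $n'x'$ are integers, and define
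\[
\Theta(t)=h(x+t/n)-h(x'+t/n').
\]
Let $d\in\mathcal D$ and $|j|\le R$, and put $y=x+j/(dn)$ and $y'=x'+j/(dn')$. Then $y\in X_{dn}$, $y'\in X_{dn'}$ and
\[
dn|y-y'|\le4M\Lambda\varepsilon+R/\Lambda\le5\eta .
\]
The difference between $\Theta(j/d)$ and $g_{dn}(y)-g_{dn'}(y')$ is
\[
(V_{dn}g-V_{2N}g)(y)-(V_{dn}g-V_{2N}g)(y')+(V_{dn}g-V_{dn'}g)(y').
\]
By (\ref{E}) and (\ref{D}), its modulus is $\lesssim(\eta+1/\Lambda)A\lesssim\eta A$. It follows that $|\Theta(j/d)|\lesssim A$. It also follows from (\ref{A}), applied with $dn$ and $dn'$ in place of $n$, that
\begin{equation}
\sum_{|j|\le R}w(j)\Theta(j/d)\quad\text{is small for each }d\in\mathcal D, \label{F}
\end{equation}
because the terms of (\ref{A}) with $|j|>R$ contribute at most $\eta A$.

Let $\mu(j)$ be the average of $\Theta(j/d)$ over $d\in\mathcal D$. If $1\le j\le R$, then the sets $\{j/d:d\in\mathcal D\}$ and $\{1/d:d\in\mathcal D\}$ have at least $(1-\eta)|\mathcal D|$ elements in common. Hence $|\mu(\pm j)-\mu(\pm1)|\lesssim\eta A$. On averaging (\ref{F}) over $\mathcal D$ we find that
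\[
\Theta(0)+\bigl(\mu(1)+\mu(-1)\bigr)\sum_{j=1}^Rw(j)
\]
is small. The last sum has modulus at most $\eta$, by (\ref{w}), and $|\mu(\pm1)|\lesssim A$. Thus $\Theta(0)=h(x)-h(x')$ is small.

\medskip

\noindent\textit{Step 4: extension of (\ref{B}) to arbitrary points and spacings.} For $y\in\mathbb R$ let $y^*$ be the nearest point of $X_m$ (the smaller one if there are two). We define the step function $H(y)=h(y^*)$, so that $\|H\|\lesssim A$, and claim that
\begin{equation}
\sum_j(-1)^jw(j)H(y+j/\nu)\quad\text{is small}\qquad(y\in\mathbb R,\ \nu\in[2N,4N]). \label{G}
\end{equation}
The terms with $|j|>R$ may be ignored. By Dirichlet's approximation theorem there is a fraction $x=a/q$ such that $1\le q\le\theta N$ and $|y-x|\le1/(q\theta N)$.

Suppose first that $q>q_0$, whence $|y-x|\le\theta/N$. Let $n$ be a multiple of $q$ in $[\nu,\nu+\theta N]$. Then $2N\le n\le m$, so all the points $x+j/n$ belong to $X_m$. When $|j|\le R$,
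\[
\Bigl|\Bigl(y+\frac j\nu\Bigr)-\Bigl(x+\frac jn\Bigr)\Bigr|\le\frac\theta N+\frac{R\theta}{4N}\le\frac{2R\theta}N\le\frac\varepsilon m .
\]
Thus $(y+j/\nu)^*$ is within $2\varepsilon/m$ of $x+j/n$, and $H(y+j/\nu)-h(x+j/n)$ is small by Step 3. The claim now follows from (\ref{B}) with $l=2N$.

Suppose instead that $q\le q_0$. Then $|g(t)|\le C|t-x|^s$ for all $t$, by (\ref{h2}). Since $\kappa$ decays rapidly, both $g$ and $V_{2N}g$ are $O(N^{-s})$ at points within distance $O(1/N)$ of $x$. These include the points $(y+j/\nu)^*$ with $|j|\le R$, so (\ref{G}) holds in this case as well.

\medskip

\noindent\textit{Step 5: conclusion.} We put $\nu=N/t$ in (\ref{G}) and average over $t\in[1/4,1/2]$. This shows that $H+\beta_N*H$ is small, where $\beta_N=N\beta(N\,\cdot)$. Hence $H_1+\beta_N*H_1$ is small, where $H_1=H-V_{m/2}H$. Since $V_{m/4}H_1=0$, it follows from (\ref{b}) that
\[
\|\beta_N*H_1\|=\|(\beta_N-V_{m/4}\beta_N)*H_1\|\le\tfrac12\|H_1\| .
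\]
Therefore $\|H_1\|$ is small.

On $X_m$ we have $g=\Phi+H_1$, where $\Phi=V_{2N}g+V_{m/2}H$. The bounded function $\Phi$ has spectrum in $[-\delta m/2,\delta m/2]$, so Poisson's formula gives $S_m\Phi=V_m\Phi=\Phi$. The operator $S_m$ uses only values on $X_m$, so (\ref{C}) yields
\[
g_m=g-S_mg+O(m^{-s})=H_1-S_mH_1+O(m^{-s})\quad\text{on }X_m .
\]
Since $\|S_mH_1\|\lesssim\|H_1\|$, we conclude that $g_m$ is small on $X_m$.

This holds for every large $m$, so
\[
A(bN)\le C_\delta\,\eta A(N)+O(N^{-s})\qquad(N\to\infty).
\]
We fix $\eta$ so that $C_\delta\eta\le b^{-s}/2$. Iteration, and the monotonicity of $A(\cdot)$, then give $A(N)=O(N^{-s})$. By (\ref{D}) and Bernstein's inequality, the sequence $(V_{2^k}g)$ converges uniformly, together with its first $s-1$ derivatives. The limit agrees with $g$ on $\mathbb Q$, because $A(N)\to0$.
\end{proof}

\bigskip

To pass from smoothness to analyticity we will localize by means of Gaussians, as is customary in analytic microlocal analysis (see \cite{Sj}).

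\bigskip

\begin{proof}[Proof of Theorem \ref{two}]
Suppose first that $f$ is analytic on a small disc $W$ centred at $x_0$, and let $K$ be a smaller concentric closed disc. Let $\tau_0=U'(x_0)=\log\zeta_0$. By (\ref{vert}) and strict convexity, the function $\tau_0\Re z-U(z)$ attains its maximum over $\overline W\cup[0,1]$ only at $x_0$, where its value is $1+\log(1+\zeta_0)$. Hence
\[
\Re(\tau z)-U(z)\le1+\log(1+\zeta_0)-c\qquad\bigl(z\in(W\cup[0,1])\setminus K\bigr)
\]
for all $\tau$ near $\tau_0$. Now (\ref{test}) follows from Lemma \ref{L2} and (\ref{id}).

Conversely, suppose that (\ref{test}) holds. After shrinking $\Delta$ we have $|P_n(\zeta)|\le Ce^{-cn}(1+|\zeta|)^n$ on $\Delta$. We choose $\delta\in(0,1/6]$, and an open interval $I_0\subset(0,1)$ containing $x_0$, such that $-e^{-i\xi}t/(1-t)\in\Delta$ whenever $t\in I_0$ and $|\xi-\pi|\le2\delta$. Let
\[
p_{n,k}=(n+1)\binom nk\int_{I_0}t^k(1-t)^{n-k}dt .
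\]
For these values of $\xi$,
\begin{equation}
\sum_{k=0}^np_{n,k}f\Bigl(\frac kn\Bigr)e^{-ik\xi}=(n+1)\int_{I_0}(1-t)^nP_n\Bigl(\frac{-e^{-i\xi}t}{1-t}\Bigr)dt=O(e^{-cn}). \label{beta}
\end{equation}
If $I_0$ were replaced by $[0,1]$, then $p_{n,k}$ would equal $1$. Also, $\binom nkt^k(1-t)^{n-k}\le e^{-2n(t-k/n)^2}$, by Hoeffding's inequality. Thus $0\le p_{n,k}\le1$, and $p_{n,k}=1+O(e^{-cn})$ when $k/n\in I$, where $I$ is a fixed open interval such that $x_0\in I$ and $\overline I\subset I_0$.

Let $\varphi\in C_c^\infty(I)$, and regard $f\varphi$ as zero outside $I$. We insert the factors $p_{n,k}$ in the sum $T_n(f\varphi,\xi)$ and express $\varphi(k/n)$ by Fourier inversion. Using (\ref{beta}) for the frequencies $|\lambda|\le\delta n$, and the trivial bound $n+1$ for the others, we obtain
\begin{equation}
|T_n(f\varphi,\xi)|\le Ce^{-cn}\int_{\mathbb R}|\widehat\varphi|+Cn\int_{|\lambda|>\delta n}|\widehat\varphi|\qquad(|\xi-\pi|\le\delta), \label{gap}
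\end{equation}
where $c$ and $C$ do not depend on $\varphi$.

Let $\gamma=1-\delta/(2\pi)$, and fix an integer $s\ge3$ such that $3\gamma^{s-1}\le1/2$. Let $q_0$ be as in Proposition \ref{P}. We choose $\chi\in C_c^\infty(I)$, equal to $1$ on an open interval $I_1$ containing $x_0$, such that the support of $\chi$ contains no point of $X_{q_0}\setminus\{x_0\}$. The function $g(x)=(x-x_0)^s\chi(x)f(x)$ then satisfies (\ref{h2}), and it satisfies (\ref{h1}) by (\ref{gap}). Hence there exists $f_1\in C^{s-1}(I_1)$ such that
\begin{equation}
f_1(x)=(x-x_0)^sf(x)\qquad(x\in I_1\cap\mathbb Q). \label{f1}
\end{equation}

We next show that $f_1$ extends holomorphically to a disc centred at $x_0$. Let $\chi_1\in C_c^\infty(I_1)$ be equal to $1$ near $x_0$. For large $m\in\mathbb N$ we define
\[
\varphi_m(x)=\chi_1(x)(x-x_0)^se^{-m(x-x_0)^2},\qquad h_m(x)=\chi_1(x)f_1(x)e^{-m(x-x_0)^2},
\]
so that $h_m=f\varphi_m$ on $\mathbb Q$. The Fourier transform of $(x-x_0)^se^{-m(x-x_0)^2}$ has modulus at most $Ce^{-\lambda^2/(8m)}$. The difference between this function and $\varphi_m$ has $L^1$ norm $O(e^{-cm})$, and so do its first $s+2$ derivatives. Thus
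\[
|\widehat\varphi_m(\lambda)|\le Ce^{-\lambda^2/(8m)}+Ce^{-cm}(1+|\lambda|)^{-s-2},
\]
and (\ref{gap}) gives
\begin{equation}
|T_n(h_m,\xi)|\le Ce^{-cm}n^{-s}\qquad(n\ge m,\ |\xi-\pi|\le\delta), \label{hm}
\end{equation}
with constants independent of $m$ and $n$. By periodicity the same bound holds when $|\xi+\pi|\le\delta$.

Since $h_m\in C_c^{s-1}(\mathbb R)$, the number
\[
M_m=\sup_{|\lambda|\ge\pi m}|\lambda|^{s-1}|\widehat h_m(\lambda)|
\]
is finite. Given $\lambda$ with $|\lambda|\ge\pi m$, we put $n=\lceil|\lambda|/(\pi\gamma)\rceil$. Then $n\ge m$ and, as $m$ is large, $\pi-\delta\le|\lambda|/n\le\pi\gamma$. Further,
\[
|\lambda+2\pi nl|\ge(2|l|-1)\pi n\ge(2|l|-1)|\lambda|/\gamma\qquad(l\ne0).
\]
It follows from (\ref{poi}) and (\ref{hm}), with $\xi=\lambda/n$, that
\[
|\lambda|^{s-1}|\widehat h_m(\lambda)|\le Ce^{-cm}+M_m\gamma^{s-1}\sum_{l\ne0}(2|l|-1)^{-2}\le Ce^{-cm}+\tfrac12M_m .
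\]
Hence $M_m\le Ce^{-cm}$.

The entire functions
\[
F_m(z)=\frac{e^{m(z-x_0)^2}}{2\pi}\int_{-\pi m}^{\pi m}\widehat h_m(\lambda)e^{i\lambda z}d\lambda
\]
therefore satisfy $|F_m-f_1|\le Ce^{-cm}$ on some closed interval $J$ centred at $x_0$. They also satisfy $|F_m(z)|\le e^{Cm}$ when $|z-x_0|\le1$. The harmonic measure of $J$ in $\{|z-x_0|<1\}\setminus J$ tends to $1$ at $x_0$. Thus, by the two-constants theorem, $\sum(F_{m+1}-F_m)$ converges uniformly on a disc centred at $x_0$. This provides the holomorphic extension of $f_1$.

Since $f$ is bounded, (\ref{f1}) shows that $f_1$ vanishes to order at least $s$ at $x_0$. Hence $F(z)=f_1(z)/(z-x_0)^s$ is holomorphic near $x_0$, and $F=f$ at all nearby rational points other than $x_0$. Finally, suppose that $x_0$ is rational. We choose $\varphi\in C_c^\infty(I)$ with small support such that $\varphi(x_0)=1$. Whenever $nx_0\in\mathbb Z$,
\[
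|f(x_0)-F(x_0)|=|T_n(f\varphi,\pi)-T_n(F\varphi,\pi)| .
\]
The right-hand side tends to $0$, by (\ref{gap}) and (\ref{poi}). Thus $f(x_0)=F(x_0)$, and $f$ is analytic at $x_0$.
\end{proof}

\section{Proofs of Applications}

\begin{proof}[Proof of Corollary \ref{C1}]
If (i) holds, then $\rho(f)>\rho_0$, and Theorem \ref{one}(a) gives (ii). Clearly (ii) implies (iii). If (i) fails, then $\rho(f)=\rho_0$ and $\{U>\rho_0\}=\mathbb C\setminus\{1/2\}$, so Theorem \ref{one}(b) shows that (iii) fails. It also gives (\ref{rate}), because $e^{U(x)-\rho_0}=2x^x(1-x)^{1-x}$ on $(0,1)$.
\end{proof}

\bigskip

\begin{proof}[Proof of Corollary \ref{C2}]
We put $\ell=1/2$ if $\rho(f)\ge-1$. Otherwise we define $\ell\in[0,1/2)$ by the equation $U(1/2+\ell)=\rho(f)$. Both assertions now follow from Theorem \ref{one}, since polar subsets of $[0,1]$ have zero length.
\end{proof}

\bigskip

\begin{proof}[Proof of Corollary \ref{C3}]
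Let $t\in J$. By Theorem \ref{tool}(iii), the exponent of $(B_n)$ is at most $0$ at $t$. Since $|2t-1|>1$, upper semicontinuity and Theorem \ref{tool}(ii) provide a disc $\Delta'$ centred at $t$ such that
\[
\limsup_{n\to\infty}\ \sup_{\Delta'}|B_n|^{1/n}<|2t-1| .
\]
Now $B_n(z)=(1-z)^nP_n(z/(z-1))$, and the number $\zeta_0=t/(t-1)$ is positive and satisfies $|1-t|(1+\zeta_0)=|2t-1|$. Hence (\ref{test}) holds for a small disc centred at $\zeta_0$. By Theorem \ref{two}, $f$ is analytic at $\zeta_0/(1+\zeta_0)=t/(2t-1)$.
\end{proof}

\bigskip

\begin{proof}[Proof of Corollary \ref{C4}]
We define the polynomials
\[
Q_n(y)=\sum_{k=0}^n\binom nkf\Bigl(\frac kn\Bigr)(-y)^{n-k}=(1-y)^nB_n\Bigl(\frac1{1-y}\Bigr).
\]
By hypothesis, $\limsup_n|Q_n(y)|^{1/n}\le1-y$ for all $y<1$ sufficiently close to $1$. Theorem \ref{tool}(iii) then shows that the exponent of $(Q_n)$ equals $-\infty$ at $1$. Thus, given $\varepsilon>0$, there exists $y_0\in(0,1)$ such that $|Q_n|\le\varepsilon^n$ on $[y_0,1]$ for all large $n$. Also, $|Q_n|\le2^n$ on $[0,1]$.

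For real $x>1$, termwise integration and Lagrange's formula give
\[
\frac{L_n(x)}{\omega_n(x)}=\frac{n^{n+1}}{n!}\int_0^1y^{n(x-1)-1}Q_n(y)\,dy .
\]
Hence, by Lemma \ref{L1},
\[
e^{-U(x)}\limsup_{n\to\infty}|L_n(x)|^{1/n}\le e\max\{\varepsilon,2y_0^{x-1}\}=e\varepsilon
\]
for all large $x$. If $\rho(f)$ were finite, Theorem \ref{one}(b) would yield $e^{-\rho(f)}\le e\varepsilon$ for every $\varepsilon>0$, which is impossible. Thus $f$ is analytic on $\mathbb C$. The converse implication in the final assertion is Kantorovich's theorem.
\end{proof}

\end{document}
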